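\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[$q$-metallic numbers and row operations]
{Row operations for $q$-deformed metallic numbers, $\{-1,0,1\}$-Hankel determinants,\\ and Gale-Robinson sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hankel determinants, $q$-analogues, metallic numbers, bigradients, Somos and Gale-Robinson sequences.}
\subjclass[2020]{Primary: 05A30, 11C20. Secondary: 11B37, 15A15.}

\begin{abstract}
Ovsienko and Pedon proved that the first sequences of Hankel determinants of the $q$-deformed golden and silver ratios are periodic and take only the values $-1,0,1$. Han and Pedon extended this to all metallic numbers. Both proofs go through explicit Hankel continued fractions. We give a short proof by row operations, which treats all metallic numbers at once and includes the Gale-Robinson recurrence.
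\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This note concerns the Hankel determinants of the $q$-deformed metallic numbers. These determinants form periodic sequences of $-1$, $0$ and $1$, a phenomenon discovered by Ovsienko and Pedon~\cite{OP}. Our purpose is to prove it by elementary linear algebra. We write each determinant so that its rows are power series, and the quadratic equation of the metallic number then supplies the row operations.

\subsection{Hankel determinants: classical examples}

Let $A(q)=\sum_{i\geq0}a_iq^i$, and put $a_i=0$ for $i<0$. The \emph{Hankel determinant} of order $n\geq0$ and shift $\ell\in\Z$ is
$$
\D^{(\ell)}_n(A):=\det\left(a_{\ell+i+j}\right)_{0\leq i,j<n},
\qquad \D^{(\ell)}_0(A):=1.
$$
For the Catalan numbers, all determinants of shift $0$ or $1$ equal $1$. For the Motzkin numbers, the shift $1$ produces the periodic sequence $1,1,0,-1,-1,0,\ldots$; see~\cite{Aig,AigM}. Negative shifts, studied in the Catalan case by Cigler~\cite{Cig}, will be essential for us.

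\subsection{The golden and silver ratios}

Morier-Genoud and Ovsienko~\cite{MGO} attach to every real number $x\geq0$ a power series $[x]_q$ with integer coefficients. We consider the \emph{metallic numbers} $y_k=\frac{k+\sqrt{k^2+4}}{2}$, where $k\geq1$ is an integer; the definition of $[y_k]_q$ is given in Section~\ref{MetSec}. The first two are the golden and silver ratios:
$$
\begin{array}{rcl}
G(q):=[y_1]_q&=&1+q^2-q^3+2q^4-4q^5+\cdots,\\[3pt]
S(q):=[y_2]_q&=&1+q+q^4-2q^6+q^7+\cdots
\end{array}
$$
The next two statements are the main results of~\cite{OP} (Theorems~1.6--1.8 there).

\begin{thm}\label{GoldThm}
For $\ell=0,1,2,3$ one has $\D^{(\ell)}_{n+4}(G)=-\D^{(\ell)}_n(G)$, and the values for $n=0,1,2,3$ are
$$
\begin{array}{l|rrrr}
\ell=0&1&1&1&0\\
\ell=1&1&0&-1&1\\
\ell=2&1&1&1&0\\
\ell=3&1&-1&0&0
\end{array}
$$
In particular, $\D^{(0)}_n(G)=(-1)^n\D^{(1)}_{n-2}(G)=\D^{(2)}_n(G)$ for $n\geq2$. No other power series has these four sequences of Hankel determinants.
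\end{thm}

\begin{thm}\label{SilverThm}
For $\ell=0,1,2,3$ one has $\D^{(\ell)}_{n+12}(S)=\D^{(\ell)}_n(S)$, and the values for $n=0,\ldots,11$ are
$$
\begin{array}{l|rrr|rrr|rrr|rrr}
\ell=0&1&1&-1&-1&1&0&-1&0&0&1&0&-1\\
\ell=1&1&1&0&-1&0&0&-1&0&1&1&-1&-1\\
\ell=2&1&0&0&-1&0&1&-1&-1&1&1&-1&0\\
\ell=3&1&0&-1&-1&1&1&-1&-1&0&1&0&0
\end{array}
$$
Moreover, $\D^{(\ell+1)}_n(S)=(-1)^{n-1}\D^{(\ell)}_{n+3}(S)$ for $\ell=0,1,2$.
\end{thm}

\subsection{All metallic numbers and the Gale-Robinson recurrence}

We obtain both theorems from a statement valid for every $k$. From now on, $k\geq1$ is fixed, and
$$
\D^{(\ell)}_n:=\D^{(\ell)}_n\bigl([y_k]_q\bigr),
\qquad\qquad
\e_\ell:=(-1)^{k\ell+\frac{k(k+1)}{2}}.
$$

\begin{thm}\label{MainThm}
The following hold for all $n\geq0$.
\begin{enumerate}
\item[(a)] If $1-k\leq\ell\leq k+1$, then
$$
\D^{(\ell-1)}_{n+k+1}=(-1)^n\e_\ell\,\D^{(\ell)}_n.
$$
\item[(b)] One has $\D^{(-k)}_n=\D^{(k)}_n$ and $\D^{(k+2)}_n=\D^{(k)}_{n+1}+\D^{(2-k)}_n$.
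\item[(c)] If $-k\leq\ell\leq k+1$, then
$$
\D^{(\ell)}_{n+2k(k+1)}=(-1)^k\D^{(\ell)}_n
\qquad\text{and}\qquad
\D^{(\ell)}_n\in\{-1,0,1\}.
$$
\item[(d)] If $-k\leq\ell\leq k+1$, then
$$
\D^{(\ell)}_{n+2k+2}\,\D^{(\ell)}_n=\D^{(\ell)}_{n+2k+1}\,\D^{(\ell)}_{n+1}-\bigl(\D^{(\ell)}_{n+k+1}\bigr)^2.
$$
\end{enumerate}
\end{thm}

The relation in (d) is a three-term Gale-Robinson recurrence. It is of Somos-4 type for $G$ and of Somos-6 type for $S$.

For nonnegative shifts, Parts (a), (c) and (d) form Conjecture~1.9 of~\cite{OP}, which was proved by Han and Pedon~\cite{HP}. Parts (b) and (c) imply that $\D^{(k+2)}$ has the same (anti)period and is bounded by $2$ in absolute value. This was first proved in~\cite{HP2} with computer assistance, and then by a short argument of Han and Yang~\cite{HY}. Thus our contribution is the method of proof.

All these works rest on the Hankel continued fractions, or H-fractions, of~\cite{Han}. In~\cite{OP}, H-fractions of periods $3$, $2$ and $8$ are found for $G$, $S$ and their shifts. In~\cite{HP}, one of period $6k-4$ is computed for general $k$; the determinants are evaluated from it, and the recurrence is checked case by case.

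No such expansion is needed here. Part (a) comes from multiplying the rows of a determinant by one series, and Part (b) from dividing them by another. Together they arrange the shifts on a circle of length $2k$. One turn around the circle gives the period, and every determinant is reduced to one of order at most $k$. The step from (a) to (d) is an observation of Sun~\cite{Sun}, who applied it for $1\leq\ell\leq k$. It uses the Desnanot-Jacobi identity, the only result we quote without proof.

\medbreak
\noindent\textbf{Organization}.
Section~\ref{MetSec} contains the quadratic equation and the determinants of small order. In Section~\ref{RowSec} we set up two classical rules for determinants of power series. The three theorems are proved in Section~\ref{HankSec}.

\section{$q$-deformed metallic numbers}\label{MetSec}

\subsection{The functional equation}

Let $[k]_q=1+q+\cdots+q^{k-1}$. The power series $F=[y_k]_q=\sum f_iq^i$ is defined in~\cite{MGO} by deforming the periodic continued fraction $y_k=[k,k,k,\ldots]$. Its periodicity means that
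\begin{equation}\label{DefEq}
F=[k]_q+\cfrac{q^k}{[k]_{q^{-1}}+\cfrac{q^{-k}}{F}}
=[k]_q+\frac{q^{2k}F}{1+q[k]_qF}.
\end{equation}
This equation determines the coefficients of $F$ one after another, and it shows at once that
\begin{equation}\label{GapEq}
F=1+q+\cdots+q^{k-1}+q^{2k}+O(q^{2k+1}).
\end{equation}
Set
\begin{equation}\label{WEq}
c:=(1+q^k)(1-q),
\qquad
w:=qF-q[k]_q=q^{2k+1}+O(q^{2k+2}).
\end{equation}
Clear the denominator in~\eqref{DefEq} and divide by $[k]_q$. Since $1-q^{2k}=c\,[k]_q$, we obtain the quadratic equation of~\cite{OP} in the form
\begin{equation}\label{QuadEq}
wF=1-cF.
\end{equation}

\begin{rem}
For $u=F-[k]_q$, equation~\eqref{QuadEq} reads $u\,(c+q[k]_q+qu)=q^{2k}$. Iterating $u=q^{2k}/(c+q[k]_q+qu)$ gives the $1$-periodic continued fraction of \cite[Theorem~3.2]{OP}. We will not use it.
\end{rem}

\subsection{Determinants of small order}

The following lemma depends on~\eqref{GapEq} alone.

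\begin{lem}\label{SmallLem}
Let $-k\leq m\leq k$.
\begin{enumerate}
\item[(i)] If $N\leq k$, then $\D^{(m)}_N\in\{-1,0,1\}$.
\item[(ii)] If $m\leq0$, then $\D^{(m)}_{k+1}=\e_{m+1}$.
\item[(iii)] If $k+2\leq N\leq k-m$, then $\D^{(m)}_N=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r_i=(f_i,\ldots,f_{i+N-1})$, so that $\D^{(m)}_N=\det(r_m,\ldots,r_{m+N-1})$.

(i) If $m+N>k$, one of the rows is $r_k=0$. Otherwise all entries have index less than $2k$, so each row consists of zeros and at most one block of consecutive ones. Such matrices are well known to have determinant $0$ or $\pm1$; see~\cite[Ch.~19]{Sch}. Indeed, subtract from each column the original preceding column. Each row now has at most one $1$, at most one $-1$, and zeros elsewhere. If every row has both, the columns add up to zero. If not, expand along a row with at most one nonzero entry and use induction.

(ii) and (iii). By~\eqref{GapEq}, $f_i+f_{i+k}=1$ for $-k\leq i\leq k$. Hence
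$$
r_{m+k+1}=r_m-r_{m+1}+r_{m+k}\qquad\text{for } -k\leq m\leq k-N.
$$
For $N\geq k+2$ this is a linear relation between the rows, which proves (iii). For $N=k+1$ and $m<0$ it gives
$$
\D^{(m+1)}_{k+1}=\det(r_{m+1},\ldots,r_{m+k},r_m)=(-1)^k\D^{(m)}_{k+1}.
$$
The matrix of $\D^{(-k)}_{k+1}$ has ones on the antidiagonal and zeros above it, so $\D^{(-k)}_{k+1}=(-1)^{k(k+1)/2}=\e_{1-k}$. Since $\e_{\ell+1}=(-1)^k\e_\ell$, Part (ii) follows.
\end{proof}

\section{Power series as rows of a determinant}\label{RowSec}

The material of this section is classical. The determinants~\eqref{BiEq} are the bigradients of Pad\'e theory, and Lemma~\ref{RecLem} is known there as Hadamard's formula; see~\cite{Gra}. Multiplication of rows by a series is also the basic device of~\cite{SX}, and the duality between negative and positive shifts is developed for quadratic series in~\cite{LWZZ}.

\subsection{Bigradients}

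Given power series $g_1,\ldots,g_N$, denote by $|g_1,\ldots,g_N|$ the $N\times N$ determinant whose $i$-th row lists the coefficients of $1,q,\ldots,q^{N-1}$ in $g_i$. It is multilinear and alternating; the empty determinant is $1$.

\begin{lem}\label{RowLem}
{\rm(i)} If $n\geq0$ and $a:=n+\ell-1\geq0$, then for any power series $A$,
\begin{equation}\label{BiEq}
\D^{(\ell)}_n(A)=\bigl|\,1,q,\ldots,q^{a-1},\;q^{n-1}A,\ldots,qA,A\,\bigr|.
\end{equation}

{\rm(ii)} If $h=q^r+O(q^{r+1})$ with $r\geq0$, then
\begin{equation}\label{MultEq}
|g_1,\ldots,g_r,\;hu_1,\ldots,hu_s|=|g_1,\ldots,g_r|\cdot|u_1,\ldots,u_s|.
\end{equation}
\end{lem}

\begin{proof}
Both matrices are block triangular. In (i), the diagonal blocks are the identity and the Hankel matrix, because the coefficient of $q^{a+j}$ in $q^{n-1-i}A$ has index $\ell+i+j$ in $A$. In (ii), the second diagonal block is the matrix of $u_1,\ldots,u_s$ times the unitriangular matrix of multiplication by $h/q^r$ modulo $q^s$.
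\end{proof}

\subsection{The reciprocal series}

\begin{lem}\label{RecLem}
If $A(0)=1$ and $m,n\geq0$, then
$$
\D^{(-m)}_{n+m+1}(A)=(-1)^{n+\frac{m(m+1)}{2}}\,\D^{(m+2)}_n(1/A).
$$
\end{lem}

\begin{proof}
The left-hand side is $|1,\ldots,q^{n-1},\,q^{n+m}A,\ldots,A|$. Dividing all rows by $A$ does not change it, by~\eqref{MultEq} with $r=0$. Now reverse the order of the $2n+m+1$ rows. This produces the stated sign and the determinant $|1,\ldots,q^{n+m},\,q^{n-1}/A,\ldots,1/A|=\D^{(m+2)}_n(1/A)$.
\end{proof}

\section{Hankel determinants of $q$-metallic numbers}\label{HankSec}

\subsection{Multiplication by $w$. Proof of Theorem~\ref{MainThm}(a)}

Suppose first that $a:=n+\ell-1\geq0$. By~\eqref{BiEq},
$$
\D^{(\ell-1)}_{n+k+1}=
\bigl|\,1,\ldots,q^{k-1},\;
\underbrace{q^k,\ldots,q^{a+k-1},\;q^{n+k}F,\ldots,q^{k+1}F}_{a+n\text{ rows}},\;
q^kF,\ldots,F\,\bigr|.
$$
We replace the marked rows by $w,\ldots,q^{a-1}w,\;q^{n-1}wF,\ldots,wF$. According to~\eqref{WEq} and~\eqref{QuadEq}, the new rows are
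$$
\begin{array}{rcll}
q^iw&=&-q^{i+k}-q^{i+k-1}-\cdots-q^{i+1}+q^{i+1}F,&\quad0\leq i<a,\\[4pt]
q^jwF&=&q^{j+k+1}F-q^{j+k}F+q^{j+1}F-q^jF+q^j,&\quad0\leq j<n.
\end{array}
$$
Every term on the right is, up to sign, a row of the original determinant. For $q^{i+1}F$ this requires $a\leq n+k$, and for $q^j$ it requires $n\leq a+k$. These two inequalities are precisely the hypothesis $1-k\leq\ell\leq k+1$.

Order the rows by $F\prec1\prec qF\prec q\prec q^2F\prec q^2\prec\cdots$. In each formula, the first term is the row being replaced and all the other terms are smaller. The replacement is therefore triangular, and it multiplies the determinant by $(-1)^a$.

Next move the last $k+1$ rows in front of the new ones, at the cost of $(-1)^{(k+1)(a+n)}$. Since $w=q^{2k+1}+O(q^{2k+2})$, the determinant splits by~\eqref{MultEq} into
$$
\bigl|\,1,\ldots,q^{k-1},\,q^kF,\ldots,F\,\bigr|\cdot
\bigl|\,1,\ldots,q^{a-1},\,q^{n-1}F,\ldots,F\,\bigr|
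=\D^{(0)}_{k+1}\,\D^{(\ell)}_n.
$$
Here $\D^{(0)}_{k+1}=\e_1$ by Lemma~\ref{SmallLem}(ii). As $a+n\equiv\ell-1\pmod2$, the total sign is $(-1)^{n+k(\ell-1)}\e_1=(-1)^n\e_\ell$, as required.

It remains to consider $n+\ell\leq0$. For $n=0$ the claim is Lemma~\ref{SmallLem}(ii). For $n\geq1$ both sides vanish: the left one by Lemma~\ref{SmallLem}(iii), and the right one because the first row of $\D^{(\ell)}_n$ is zero.
\qed

\subsection{Division by $F$. Proof of Theorem~\ref{MainThm}(b)}

By~\eqref{QuadEq}, $1/F=qF+(c-q[k]_q)$, and the polynomial in parentheses has leading term $-q^{k+1}$. Thus the coefficient of $q^{i+1}$ in $1/F$ is $f_i$ for $i>k$, and $f_k-1$ for $i=k$. Consequently,
$$
\D^{(k+2)}_n(1/F)=\D^{(k+1)}_n,
\qquad
\D^{(k+1)}_{n+1}(1/F)=\D^{(k)}_{n+1}-\D^{(k+2)}_n;
$$
in the second formula, only the upper left entry of $\D^{(k)}_{n+1}$ has been changed. Apply Lemma~\ref{RecLem} with $m=k$, and then with $m=k-1$ and $n+1$ in place of $n$. Since $\e_{k+1}=(-1)^{k(k+1)/2}$ and $\e_{2-k}=(-1)^{k(k-1)/2}$, we get
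$$
\D^{(-k)}_{n+k+1}=(-1)^n\e_{k+1}\,\D^{(k+1)}_n,
\qquad
\D^{(1-k)}_{n+k+1}=(-1)^n\e_{2-k}\bigl(\D^{(k+2)}_n-\D^{(k)}_{n+1}\bigr).
$$
Comparison with (a) for $\ell=k+1$ and $\ell=2-k$ gives
$$
\D^{(-k)}_{n+k+1}=\D^{(k)}_{n+k+1},
\qquad
\D^{(2-k)}_n=\D^{(k+2)}_n-\D^{(k)}_{n+1}.
$$
Finally, $\D^{(-k)}_0=\D^{(k)}_0=1$, and for $1\leq n\leq k$ both $\D^{(-k)}_n$ and $\D^{(k)}_n$ have a zero first row.
\qed

\subsection{Periodicity and values. Proof of Theorem~\ref{MainThm}(c)}

Two applications of (a) give $\D^{(\ell-2)}_{n+2k+2}=-\D^{(\ell)}_n$ for $2-k\leq\ell\leq k+1$. Use this $k$ times, starting from $\ell=k$, and then use (b):
$$
\D^{(-k)}_{n+2k(k+1)}=(-1)^k\D^{(k)}_n=(-1)^k\D^{(-k)}_n.
$$
By (a), each of the sequences $\D^{(1-k)},\ldots,\D^{(k+1)}$ is a translate of the preceding one multiplied by $\pm(-1)^n$. As $2k(k+1)$ is even, they all inherit this (anti)periodicity.

For the values, it suffices by (a) to treat $-k\leq\ell\leq k$. We use induction on $n$, the case $n\leq k$ being Lemma~\ref{SmallLem}(i). If $n>k$, we may assume $\ell<k$ by (b), and then $\D^{(\ell)}_n=\pm\D^{(\ell+1)}_{n-k-1}$ by (a).
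\qed

\subsection{The case of the golden ratio. Proof of Theorem~\ref{GoldThm}}

Let $k=1$, so that $f_0=1$ and $f_1=0$. Parts (a) and (b) give
$$
\D^{(0)}_{n+2}=(-1)^n\D^{(1)}_n,
\qquad
\D^{(1)}_{n+2}=(-1)^{n+1}\D^{(2)}_n=(-1)^{n+1}\D^{(0)}_n,
\qquad
\D^{(3)}_n=\D^{(1)}_{n+1}+\D^{(1)}_n.
$$
The antiperiodicity and the whole table follow from $\D^{(\ell)}_0=1$ and $\D^{(\ell)}_1=f_\ell$.

For uniqueness we argue as in~\cite{OP}. The coefficient $f_{\ell+2j}$ enters $\D^{(\ell)}_{j+1}$ only in the lower right corner, with cofactor $\D^{(\ell)}_j$, and all other entries have smaller index. So it is determined by the preceding coefficients and $\D^{(\ell)}_{j+1}$ whenever $\D^{(\ell)}_j\neq0$. Every index can be written as $\ell+2j$ with $\ell\in\{0,1\}$. If $\D^{(\ell)}_j=0$, the table shows that $j\geq1$ and $\D^{(\ell+2)}_{j-1}\neq0$, and we use the pair $(\ell+2,j-1)$ instead.
\qed

\subsection{The case of the silver ratio. Proof of Theorem~\ref{SilverThm}}

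Let $k=2$, so that all $\e_\ell$ equal $-1$. The periodicity is (c), and the relation between consecutive shifts is (a). By (a) and (b), $\D^{(2)}=\D^{(-2)}$ and $\D^{(3)}=\D^{(-1)}$. Hence, with shifts read modulo $4$,
$$
\D^{(\ell)}_{n+3}=(-1)^{n+1}\D^{(\ell+1)}_n\qquad(\ell=0,1,2,3).
$$
The first three columns of the table are $1$, $f_\ell$ and $f_\ell f_{\ell+2}-f_{\ell+1}^2$, which are read off from~\eqref{GapEq}. The displayed relation produces each further block of three columns from the preceding one.
\qed

\subsection{The Somos and Gale-Robinson recurrences. Proof of Theorem~\ref{MainThm}(d)}

For Hankel determinants, the Desnanot-Jacobi identity \cite[\S2.3]{Kra} states that
$$
\D^{(\ell-1)}_{N+1}\,\D^{(\ell+1)}_{N-1}=\D^{(\ell-1)}_N\,\D^{(\ell+1)}_N-\bigl(\D^{(\ell)}_N\bigr)^2
\qquad(N\geq1).
$$
Following~\cite{Sun}, we combine it with (a). Let $1-k\leq\ell\leq k$, $N=n+k+1$ and $\sigma=(-1)^n\e_\ell$. Then
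$$
\begin{array}{rclcrcl}
\D^{(\ell-1)}_{N+1}&=&-\sigma\D^{(\ell)}_{n+1},&\qquad&
\D^{(\ell+1)}_{N-1}&=&\sigma\D^{(\ell)}_{n+2k+1},\\[4pt]
\D^{(\ell-1)}_{N}&=&\sigma\D^{(\ell)}_{n},&&
\D^{(\ell+1)}_{N}&=&-\sigma\D^{(\ell)}_{n+2k+2},
\end{array}
$$
and substitution gives (d). The case $\ell=-k$ coincides with the case $\ell=k$ by (b). The case $\ell=k+1$ follows from $\ell=k$ by (a), since the recurrence is preserved by translation and by multiplication by $\pm(-1)^n$.
\qed

\end{document}
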